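\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\bU}{\mathbb U}

\title{Detecting normal subgroups in the cohomology of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Jackowski and Mislin describe the homomorphisms of finite groups that induce an isomorphism in mod $p$ cohomology. We solve the corresponding problem for restricted Lie algebras and for Frobenius kernels of smooth affine groups. If restriction to a subgroup scheme is bijective in degree one and injective in degree two, then the subgroup is normal and the quotient is of multiplicative type. We also show that the theorems of Jackowski and Mislin fail for general finite group schemes, at every prime and already in height two. Jackowski's theorem does hold for unimodular ones.
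\end{abstract}

\maketitle

\section{Introduction}

A long line of work asks how much of a finite group can be recovered from a restriction map in cohomology. Tate~\cite{Tate} and Quillen~\cite{Quillen} used restriction to a Sylow subgroup to recognise $p$-nilpotent groups. Jackowski~\cite{Jackowski} proved that a subgroup on which restriction is an isomorphism in mod $p$ cohomology has index prime to $p$. Mislin~\cite{Mislin} completed the picture: these are exactly the subgroups that contain a Sylow $p$-subgroup and control $p$-fusion. See \cite{BGH,Symonds} for later developments.

This paper is about the same question for finite group schemes over an algebraically closed field $k$ of characteristic $p>0$. Their cohomology is finitely generated, by Friedlander and Suslin~\cite{FS}, and is described modulo nilpotents in the infinitesimal case by Suslin, Friedlander, and Bendel~\cite{SFB}. But nilpotent classes are essential to the question, and neither Sylow theory nor a double coset formula is available. For unipotent group schemes there is a criterion in degrees one and two, modelled on that of Stallings~\cite{Stallings}; see \cite[Lemma~3.5]{BIKP}. We know of no earlier answer outside the \'etale and unipotent cases.

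\begin{definition}
A subgroup scheme $K$ of a finite group scheme $G$ \emph{controls cohomology} if restriction $H^*(G,k)\to H^*(K,k)$ is bijective. It is \emph{splitting} if the inclusion of $G$-modules $k\to k[G/K]$ splits.
\end{definition}

The second term is borrowed from Serganova and Sherman~\cite{SS}. For finite groups it means that the index is prime to $p$. An infinitesimal group scheme has only one rational point, so there is no room to conjugate. One therefore expects a subgroup that controls cohomology to be splitting and to contain every unipotent subgroup. Our main theorem, proved in Section~\ref{se:kernels}, gives this and more for the two principal families of infinitesimal group schemes.

\begin{theorem}\label{th:main}
Let $G$ be a finite group scheme of height at most one, or a Frobenius kernel of a smooth connected affine group. Let $K$ be a subgroup scheme of $G$.
\begin{enumerate}[\quad\rm(i)]
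\item Restriction to $K$ is bijective in degree one and injective in degree two if and only if $K$ is normal and $G/K$ is of multiplicative type and acts trivially on $H^1(K,k)$.
\item $K$ controls cohomology if and only if $K$ is normal and $G/K$ is of multiplicative type and acts trivially on $H^*(K,k)$.
\end{enumerate}
\end{theorem}

Group schemes of height one are the same as restricted Lie algebras, so all of these are covered, with no condition on $p$. Part (i) has no counterpart for finite groups: its cohomological condition holds, at every prime, for the trivial subgroup of $\mathrm{SL}_2(\mathbb F_5)$.

Beyond these two families the expectation is wrong.

\begin{theorem}\label{th:counter}
For every prime $p$ and every $m\ge2$ there is an infinitesimal group scheme $G$ of height $m$ with a subgroup scheme $K$ of index $p^{m-1}$ such that $K$ controls cohomology, but is not splitting, is not normal, and does not contain the largest normal unipotent subgroup of $G$.
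\end{theorem}

The next result records what does survive in general. Its first part reduces the study of homomorphisms to that of subgroups. Recall that $G$ is \emph{unimodular} if its group algebra $kG$ has a nonzero two-sided integral.

\begin{theorem}\label{th:general}
Let $f\colon L\to G$ be a homomorphism of finite group schemes, with image $K$. Suppose that $f^*\colon H^i(G,k)\to H^i(L,k)$ is bijective for all large $i$.
\begin{enumerate}[\quad\rm(i)]
\item The kernel of $f$ is linearly reductive, and $K$ controls cohomology.
\item $K(k)$ contains a Sylow $p$-subgroup of $G(k)$ and controls $p$-fusion in it.
\item If $G$ is unimodular, then $K$ is splitting.
\item If $K$ is unipotent, then $G=N\rtimes K$ with $N$ linearly reductive.
\end{enumerate}
\end{theorem}

\subsection*{Looking ahead}
We do not classify the subgroups controlling cohomology in an arbitrary finite group scheme. Theorem~\ref{th:counter} shows that such a classification cannot take the form it has for finite groups. We also do not know whether Theorem~\ref{th:main}(ii) holds for every unimodular infinitesimal group scheme.

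\subsection*{Structure of the paper}
Section~\ref{se:relative} restates the hypothesis of Theorem~\ref{th:main}(i) as the vanishing of one cohomology group. Section~\ref{se:forms} treats height one. There the vanishing lets us represent de Rham classes on $G/K$ by invariant forms, and these turn out to trivialise the cotangent bundle. Section~\ref{se:kernels} passes to Frobenius kernels. Theorem~\ref{th:general} is proved in Section~\ref{se:general}, and Theorem~\ref{th:counter} in Section~\ref{se:examples}.

\section{Relative cohomology}\label{se:relative}

All groups are group schemes over $k$. Our reference for induction, Frobenius kernels and the Lyndon--Hochschild--Serre spectral sequence is \cite[Part~I]{Jantzen}. We use the following standard facts about a finite group $D$ of multiplicative type; see \cite{Waterhouse}. It is commutative and linearly reductive, its quotients are of multiplicative type, and every homomorphism from a unipotent group to $D$ is trivial. Moreover, a connected group acting on $D$ by group automorphisms acts trivially.

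The ring $H^*(G,k)$ is the cohomology of the complex $C^n(G)=k[G]^{\otimes n}$, in which
\[
(\partial f)(g,h)=f(h)-f(gh)+f(g)\qquad\text{for } f\in C^1(G).
\]
In particular $H^1(G,k)=\Hom(G,\bG_a)$. For $K\le G$ the map $C^*(G)\to C^*(K)$ is onto. We write $H^*(G;K)$ for the cohomology of its kernel.

\begin{lemma}\label{le:relative}
For $K\le G$ the following are equivalent.
\begin{enumerate}[\quad\rm(a)]
\item Restriction to $K$ is surjective in degree one and injective in degree two.
\item $H^2(G;K)=0$.
\item $H^1(G,k[G/K]/k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (a) and (b) comes from the long exact sequence of the pair. For (c), use the long exact sequence associated with
\begin{equation}\label{eq:ses}
0\to k\to k[G/K]\to k[G/K]/k\to0 .
\end{equation}
Shapiro's lemma identifies $H^*(G,k[G/K])$ with $H^*(K,k)$, and the map induced by $k\to k[G/K]$ with restriction.
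\end{proof}

\begin{lemma}\label{le:invariants}
If $K$ is normal in $G$ and $G/K$ is linearly reductive, then restriction identifies $H^*(G,k)$ with $H^*(K,k)^{G/K}$.
\end{lemma}

\begin{proof}
The Lyndon--Hochschild--Serre spectral sequence is concentrated on one axis.
\end{proof}

\section{Invariant differential forms}\label{se:forms}

In this section $G$ has height at most one and $K\le G$. Let $\fk\subseteq\fg$ be their restricted Lie algebras, so that $G$-modules are restricted $\fg$-modules. Set $n=\dim\fg/\fk$ and $A=k[G/K]$, and let $\fm$ be the maximal ideal of $A$. The Lie algebra $\fg$ acts on $A$ by derivations.

\begin{lemma}\label{le:coordinates}
There is an isomorphism $A\cong k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. The map sending $\xi\in\fg$ to the functional $a\mapsto \xi(a)\bmod\fm$ induces an isomorphism $\fg/\fk\cong(\fm/\fm^2)^*$.
\end{lemma}

\begin{proof}
The algebra $A$ is dual to the coalgebra $u(\fg)/u(\fg)\fk$. Choose a basis $e_1,\dots,e_n$ of a complement to $\fk$. The ordered monomials $e^\alpha$ with $0\le\alpha_i<p$ form a basis of this coalgebra, and
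\[
\Delta e^\alpha=\sum_{\beta}\binom{\alpha}{\beta}e^\beta\otimes e^{\alpha-\beta}.
\]
So the dual basis is $x^\alpha/\alpha!$, where $x_i$ is dual to $e_i$, and $x_i^p=0$. Both assertions follow.
\end{proof}

The module $\Omega^1$ of K\"ahler differentials of $A$ is free on $dx_1,\dots,dx_n$. The de Rham complex $\Omega^\bullet$ is a complex of $G$-modules, with $\xi\in\fg$ acting by the Lie derivative $L_\xi$. In one variable its cohomology has basis $1$ and $x^{p-1}dx$. The K\"unneth formula then gives the familiar case of Cartier's theorem:
\begin{equation}\label{eq:dR}
H^*_{\mathrm{dR}}=\Lambda\bigl([x_1^{p-1}dx_1],\dots,[x_n^{p-1}dx_n]\bigr).
\end{equation}
Since $L_\xi=d\iota_\xi+\iota_\xi d$, the action of $G$ on $H^*_{\mathrm{dR}}$ is trivial.

\begin{lemma}\label{le:origin}
A $G$-invariant form that lies in $\fm\,\Omega^\bullet$ is zero.
\end{lemma}

\begin{proof}
Suppose $\eta=\sum_I a_I\,dx_I$ is nonzero. Let $j\ge1$ be the largest integer such that every $a_I$ is in $\fm^j$. All exponents in a monomial of $A$ are less than $p$, so a nonzero homogeneous element of positive degree has a nonzero partial derivative. Hence $\partial a_I/\partial x_i\notin\fm^j$ for some $i$ and $I$. By Lemma~\ref{le:coordinates} there is a $\xi\in\fg$ with $\xi(x_l)\equiv\delta_{il}$ modulo $\fm$ for all $l$. Then
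\[
L_\xi\eta\equiv\sum_I\frac{\partial a_I}{\partial x_i}\,dx_I\not\equiv0\pmod{\fm^j\Omega^\bullet},
\]
so $\eta$ is not invariant.
\end{proof}

\begin{theorem}\label{th:height-one}
If $G$ has height at most one and $H^2(G;K)=0$, then $K$ is normal and $G/K$ is of multiplicative type.
\end{theorem}

\begin{proof}
Let $Z$ be the module of closed $1$-forms. By \eqref{eq:dR} there is an exact sequence of $G$-modules
\[
0\to A/k\xrightarrow{\ d\ }Z\to H^1_{\mathrm{dR}}\to0 .
\]
The last term is a trivial module, and $H^1(G,A/k)=0$ by Lemma~\ref{le:relative}. So there are invariant closed forms $\omega_1,\dots,\omega_n$ whose classes are a basis of $H^1_{\mathrm{dR}}$.

The form $\omega_1\wedge\dots\wedge\omega_n$ is invariant. It is nonzero, because its class is nonzero by \eqref{eq:dR}. Lemma~\ref{le:origin} shows that it is not in $\fm\,\Omega^n$. Thus the $\omega_i$ reduce to a basis of $\Omega^1/\fm\,\Omega^1=\fm/\fm^2$.

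For $\xi\in\fg$ one has $d(\iota_\xi\omega_i)=L_\xi\omega_i=0$. Hence $\lambda_i(\xi)=\iota_\xi\omega_i$ is a constant, and may be computed modulo $\fm$. By Lemma~\ref{le:coordinates}, the common kernel of the linear forms $\lambda_1,\dots,\lambda_n$ is $\fk$. For $\xi,\xi'\in\fg$ one has
\[
\lambda_i([\xi,\xi'])=L_\xi(\iota_{\xi'}\omega_i)-\iota_{\xi'}(L_\xi\omega_i)=0 .
\]
Therefore $[\fg,\fg]\subseteq\fk$. So $K$ is normal and $\fg/\fk$ is abelian.

Suppose that $G/K$ is not of multiplicative type. Then the $p$-map of $\fg/\fk$ is not onto. Its image is a subspace, as $k$ is perfect, so there is a surjection $G/K\to\alpha_p$. The coordinate of $\alpha_p$ pulls back to a nonconstant $y\in A$ with $\xi(y)\in k$ for every $\xi\in\fg$. Thus $dy$ is a nonzero invariant form. By Lemma~\ref{le:origin}, every invariant $1$-form is a $k$-linear combination of the $\omega_i$. No nonzero such combination is exact, which is a contradiction.
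\end{proof}

\section{Frobenius kernels}\label{se:kernels}

Now let $\bG$ be a smooth connected affine group and $r\ge1$. Write $G_j$ for the $j$th Frobenius kernel of $\bG$, and set $G=G_r$. Then
\[
k[G]\cong k[t_1,\dots,t_d]/(t_1^{p^r},\dots,t_d^{p^r}),
\]
and $G_{r-1}$ is defined by the ideal $(t_1^{p^{r-1}},\dots,t_d^{p^{r-1}})$. The iterated Frobenius map $F^j$ identifies $G_{j+1}/G_j$ with the Frobenius twist $G_1^{(j)}$.

Let $K\le G$, and let $\overline K$ be its image in the group $\overline G=G/G_{r-1}$, which has height at most one.

\begin{lemma}\label{le:top}
If restriction to $K$ is bijective in degree one and injective in degree two, then $H^2(\overline G;\overline K)=0$.
\end{lemma}

\begin{proof}
Let $c\in k[\overline G]^{\otimes2}$ be a cocycle that vanishes on $\overline K\times\overline K$. Then $c(1,1)=0$, and the cocycle identity gives $c(g,1)=0$ for all $g$. Also $c^p=0$, by the height of $\overline G$.

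By Lemma~\ref{le:relative}, the inflation of $c$ to $G$ is $\partial f$ for some $f\in k[G]$ that vanishes on $K$. Then $\partial(f^p)=c^p=0$. So $f^p$ is an element of $H^1(G,k)$ that restricts to zero on $K$, and hence $f^p=0$.

It follows that each monomial of $f$ has an exponent at least $p^{r-1}$. That is, $f$ vanishes on $G_{r-1}$. For points $g$ of $G$ and $h$ of $G_{r-1}$ we obtain
\[
f(g)-f(gh)=(\partial f)(g,h)=c(\overline g,1)=0 .
\]
Thus $f$ is a function on $\overline G$. It vanishes on $\overline K$ and satisfies $\partial f=c$.
\end{proof}

\begin{lemma}\label{le:unipotent}
If $\overline K$ is normal in $\overline G$ with quotient of multiplicative type, then $K$ contains every unipotent subgroup of $G$.
\end{lemma}

\begin{proof}
Fix $0\le j<r$, and put $K_j=F^j(K\cap G_{j+1})\le G_1^{(j)}$. The map $F^{r-1-j}$ sends $K$ into $(K\cap G_{j+1})^{(r-1-j)}$. Applying $F^j$, we find
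\[
\overline K=F^{r-1}(K)\ \le\ K_j^{(r-1-j)}\ \le\ G_1^{(r-1)}=\overline G .
\]
Since $\overline G/\overline K$ is commutative, the middle group is also normal in $\overline G$ with quotient of multiplicative type. As $k$ is perfect, the same is true of $K_j$ in $G_1^{(j)}$. In other words, $L_j=G_j(K\cap G_{j+1})$ is normal in $G_{j+1}$, and $D_j=G_{j+1}/L_j$ is of multiplicative type.

The group $K$ normalises $L_j$. Being connected, it acts trivially on $D_j$. So $D_j$ is central in $G_{j+1}K/L_j$, and the latter is the product of $D_j$ and $G_jK/L_j$. Hence $G_jK$ is normal in $G_{j+1}K$, and the quotient is a quotient of $D_j$.

A unipotent subgroup of $G_{j+1}K$ therefore lies in $G_jK$. Descend from $G_rK=G$ to $G_0K=K$.
\end{proof}

\begin{lemma}\label{le:generation}
There is a normal subgroup $N$ of $G$, generated by unipotent subgroups, such that $G/N$ is of multiplicative type.
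\end{lemma}

\begin{proof}
Let $\bT$ be a maximal torus of $\bG$. In the reductive quotient of $\bG$, choose opposite Borel subgroups containing the image of $\bT$. Let $\bU^\pm\le\bG$ be the preimages of their unipotent radicals. These are smooth unipotent groups normalised by $\bT$.

The multiplication map $\bU^-\times\bT\times\bU^+\to\bG$ is onto on tangent spaces at the identity. In suitable formal coordinates it is a projection, so the map
\[
k[G]\to k[\bU^-_r\times\bT_r\times\bU^+_r]
\]
is injective. Thus $\bU_r^-$, $\bT_r$ and $\bU^+_r$ generate $G$. The subgroup $N$ generated by $\bU_r^-$ and $\bU_r^+$ is normalised by $\bT_r$. So it is normal, and $G/N$ is a quotient of $\bT_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that restriction to $K$ is bijective in degree one and injective in degree two. We claim that $K$ is normal and $G/K$ is of multiplicative type.

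In height at most one this follows from Lemma~\ref{le:relative} and Theorem~\ref{th:height-one}. For a Frobenius kernel, Lemma~\ref{le:top} lets us apply Theorem~\ref{th:height-one} to $\overline K\le\overline G$. By Lemma~\ref{le:unipotent}, the group $K$ then contains the subgroup $N$ of Lemma~\ref{le:generation}. This proves the claim.

Both directions of (i) and of (ii) now follow from Lemma~\ref{le:invariants}.
\end{proof}

\section{Arbitrary finite group schemes}\label{se:general}

We use the theorem of Friedlander and Suslin~\cite{FS}: the algebra $H^*(G,k)$ is finitely generated, and $H^*(G,M)$ is a finitely generated module over it for each finite dimensional $G$-module $M$.

If $H^*(G,k)$ is finite dimensional, it follows that $\Ext^*_G(k,S)$ is finite dimensional for every simple module $S$. Then $k$ has finite projective dimension, and so is projective, because $kG$ is self-injective. Thus $G$ is linearly reductive.

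For finite groups the next lemma is due to Benson, Carlson, and Robinson~\cite{BCR}. We write $\widehat H^*$ for Tate cohomology.

\begin{lemma}\label{le:tate}
Let $M$ be a finite dimensional $G$-module with $H^i(G,M)=0$ for all large $i$. Then $\widehat H^i(G,M)=0$ for all $i\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_s$ be homogeneous generators of $H^*(G,k)$ of positive degree. Put $M_0=M$, and let $M_j$ be the cone of $\zeta_j\colon M_{j-1}\to\Omega^{-|\zeta_j|}M_{j-1}$ in the stable category. Each $\widehat H^*(G,M_j)$ vanishes in large degrees.

For each simple module $S$, the long exact sequences show that every $\zeta_j$ acts nilpotently on $\widehat\Ext{}^*_G(S,M_s)$. By finite generation, $\Ext^*_G(S,M_s)$ is finite dimensional. So $M_s$ is projective, and $\widehat H^*(G,M_s)=0$.

If $\widehat H^*(G,M_j)=0$, then $\zeta_j$ acts bijectively on $\widehat H^*(G,M_{j-1})$. The latter vanishes in large degrees, so it is zero. Descend to $M_0$.
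\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
(i) Let $J$ be the kernel of $f$. The module $H^*(J,k)=H^*(L,k[L/J])$ is finitely generated over $H^*(L,k)$. Classes of large degree in $H^*(L,k)$ come from $G$, so they restrict to zero on $J$. Hence $H^*(J,k)$ is finite dimensional, and $J$ is linearly reductive.

Inflation $H^*(K,k)\to H^*(L,k)$ is therefore bijective, so restriction to $K$ is bijective in large degrees. Put $M=k[G/K]/k$. By \eqref{eq:ses} and Lemma~\ref{le:tate}, one has $\widehat H^*(G,M)=0$. The Tate cohomology sequence of \eqref{eq:ses} now shows that restriction is bijective in all positive degrees.

(ii) The decomposition $G=G^0\rtimes G(k)$ is natural in $G$. So $H^*(G(k),k)\to H^*(K(k),k)$ is a retract of an isomorphism. Apply the theorems of Jackowski and Mislin quoted in the Introduction.

(iii) The algebra $kG$ is unimodular and its antipode is an involution, so it is symmetric~\cite{OS}. Tate duality gives
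\[
\Ext^1_G(M,k)\cong\widehat H^{-2}(G,M)^*=0 .
\]
Hence \eqref{eq:ses} splits.

(iv) Let $N$ be the smallest normal subgroup of $G$ with unipotent quotient. If $H^1(N,k)$ were nonzero, it would contain a nonzero element $\phi\colon N\to\bG_a$ fixed by $G/N$. Then $\ker\phi$ would be a smaller normal subgroup of $G$ with unipotent quotient. So $H^1(N,k)=0$.

By the five-term sequence, inflation from $G/N$ is bijective in degree one and injective in degree two. The same is then true of the map induced by $\theta\colon K\to G/N$. Injectivity in degree one says that the map of local algebras $kK\to k(G/N)$ is onto modulo the square of the radical. So $\theta$ is onto. A surjection of finite unipotent group schemes that is bijective on $H^1$ and injective on $H^2$ is an isomorphism~\cite[Lemma~3.5]{BIKP}. Thus $G=N\rtimes K$.

As an $N$-module, $M$ is $k[N]/k$. Hence $H^i(N,M)\cong H^{i+1}(N,k)$ for $i\ge0$. If $i$ were the least degree in which this is nonzero, then $H^i(G,M)=H^i(N,M)^K$ would be nonzero, since $K$ is unipotent. But $H^*(G,M)=0$ by (i). So $H^*(N,k)=k$, and $N$ is linearly reductive.
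\end{proof}

\section{Witt vectors and other examples}\label{se:examples}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Put $q=p^{m-1}$. Let $U$ be the first Frobenius kernel of the Witt vectors of length $m$, so that
\[
kU=k[s]/(s^{pq}),\qquad s\text{ primitive}.
\]
Let $V\le U$ be the subgroup whose group algebra is generated by $s^q$. Giving $s$ weight one defines an action of $\bG_m$ on $U$ that preserves $V$. Set
\[
G=U\rtimes\mu_{pq},\qquad K=V\rtimes\mu_{pq}.
\]
Then $G$ has height $m$, and $K$ has index $q$.

The minimal resolution of $k$ over $kU$ has rank one in each degree, with differentials alternately $s$ and $s^{pq-1}$. Over $kV$ the differentials are $s^q$ and $s^{pq-q}$. So each cohomology group is one dimensional, with the following weight.
\[
\begin{array}{c|cc}
 & H^{2i} & H^{2i+1}\\ \hline
U & -ipq & -ipq-1\\
V & -ipq & -ipq-q
\end{array}
\]
Neither $1$ nor $q$ is divisible by $pq$. By Lemma~\ref{le:invariants}, the rings $H^*(G,k)$ and $H^*(K,k)$ are the even parts of $H^*(U,k)$ and $H^*(V,k)$.

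A comparison map between the two resolutions is given by the inclusion $kV\to kU$ in even degrees, and by $s^{q-1}$ times this inclusion in odd degrees. So restriction from $U$ to $V$ is bijective in even degrees. Thus $K$ controls cohomology.

On the other hand, $K$ does not contain the normal unipotent subgroup $U$. The $U$-module $k[G/K]\cong k[U/V]$ has a one dimensional socle and has dimension $q>1$. It is therefore indecomposable, and $K$ is not splitting. Finally, if $K$ were normal, then $\mu_{pq}$ would act trivially on $U/V$. It does not, since $s$ has nonzero image in $k(U/V)$.
\end{proof}

The next example shows that Theorem~\ref{th:main} does not follow from splitting alone, even in height one. It is built on the Hamiltonian Lie algebras of Block~\cite{Block}.

\begin{example}
Let $A=k[y_1,y_2]/(y_1^p-1,y_2^p-1)$ and $\omega=dy_1\wedge dy_2/(y_1y_2)$. Let $\fg$ be the restricted Lie algebra of derivations $\xi$ of $A$ with $L_\xi\omega=0$. Let $\fk$ be the stabiliser of the maximal ideal, and $K\le G$ the corresponding groups of height one. Since $\fg$ contains the derivations $y_i\partial/\partial y_i$, one has $A\cong k[G/K]$.

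The map $a\mapsto[a\omega]\in H^2_{\mathrm{dR}}\cong k$ is invariant, and is nonzero on $1$. So $K$ is splitting, and restriction to $K$ is injective in all degrees. However, $\fk$ contains $(y_1-1)y_2\partial/\partial y_2$, which acts nontrivially on $A$. So $K$ is not normal. By Theorem~\ref{th:height-one}, restriction is not surjective in degree one.
\end{example}

Finally, the quotient in Theorem~\ref{th:main}(ii) need not come from the centre, and there need not be a smallest subgroup controlling cohomology.

\begin{example}
Let $p\ge5$ and $G=(\alpha_p\rtimes\mu_p)^2$, where $\mu_p$ acts on $\alpha_p$ with weight one. The centre of $G$ is trivial. For $a=1,2$ let $K_a$ be generated by $\alpha_p^2$ and the image of the map $\mu_p\to\mu_p^2$ given by $t\mapsto(t,t^a)$. One has
\[
H^*(\alpha_p^2,k)=k[x_1,x_2]\otimes\Lambda(\lambda_1,\lambda_2),
\]
where $\mu_p^2$ fixes each $x_i$. For $K_a$ the classes $\lambda_1$, $\lambda_2$ and $\lambda_1\lambda_2$ have the nonzero weights $-1$, $-a$ and $-1-a$. Hence $G$, $K_1$ and $K_2$ all have cohomology $k[x_1,x_2]$. So $K_1$ and $K_2$ control cohomology, while their intersection $\alpha_p^2$ does not.
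\end{example}

\end{document}
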